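# The Identity of Sequent Proofs by Value is EXPSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli has shown that the plain, or *vanilla*, sequent calculus for intuitionistic implication is a call-by-value language. Its cut-free proofs still record an irrelevant ordering of the rules, which one would like to remove by canonical forms or proof nets.

We prove that no tractable representation of this kind exists once disjunction is present. Deciding whether two cut-free proofs differ by rule permutations is EXPSPACE-complete, and it is already hard for one fixed sequent. We also show that permutations, cut elimination by value, and axiom expansion identify exactly the cut-free proofs that are equal in all commutative monads. This second equality is decidable and EXPSPACE-complete as well.

## 1 Introduction

A Curry-Howard correspondence should say when two proofs are the same program. For natural deduction with implication, one normalizes the two proofs and compares the results. For the sequent calculus this is not enough, because a cut-free proof also fixes an order between independent rules. Changes of this order are called *rule permutations*, and they have been studied since Kleene [15]. Proof nets and focused calculi are attempts at representing proofs without them.

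*Sequent Proofs by Value.* The traditional solution identifies two intuitionistic sequent proofs when they translate to the same natural deduction. Accattoli [2] argues that this forgets too much. In his reading, the left rule for implication is a function call whose result is shared, and cut-free proofs are call-by-value (shortened to CbV) normal forms. Calls can then be neither duplicated nor erased. Independent calls can still be reordered, and this is the role of his *structural equivalence*.

His study is limited to implication, and it does not address the resulting identity of proofs. Which semantic equality is it? Is it decidable? Does it have canonical representatives? We answer these questions for the logic of implication and disjunction.

*Disjunction and Interchange.* A call followed by a case analysis on its result behaves as a binary operation, whose arguments are the two branches. Permutations make any two such operations commute. Since a hypothesis can be used twice, an operation also commutes with itself:

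$$o(o(\tau_1,\tau_2),o(\tau_3,\tau_4))\ \sim\ o(o(\tau_1,\tau_3),o(\tau_2,\tau_4)).$$

Our main observation is that these equations form a sliding-block puzzle. A proof cuts a cube into pieces. Commuting two different operations leaves the pieces where they are. Commuting an operation with itself moves some pieces, provided that no other piece is in the way.

*Results.* We consider three equivalences on proofs:

- $\equiv$, generated by rule permutations;
- $\approx$, which also contains cut elimination by value and axiom expansion;
- $\simeq$, equality in all the CbV models given by commutative monads.

On cut-free proofs, we obtain the following.

1. *Hardness* (Theorem 5.4). Every relation between $\equiv$ and $\simeq$ is EXPSPACE-hard, already on the proofs of
$$X,\ \ X\Rightarrow X,\ \ X\Rightarrow (X\vee X)\ \vdash\ X.$$
2. *Completeness* (Theorem 6.4). The relations $\approx$ and $\simeq$ coincide.
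3. *Exact complexity* (Theorem 6.5). Both $\equiv$ and $\approx$ are EXPSPACE-complete.

It follows, with no complexity-theoretic assumption, that these proofs have no canonical nets that can be compared in polynomial space.

*Related Work.* The closest result is by Heijltjes and Houston [12]. They prove that proof equivalence is PSPACE-complete for classical multiplicative linear logic with units, which rules out tractable canonical nets unless P = PSPACE. We borrow from them the idea of reducing a reconfiguration problem to proof equivalence. Their source of hardness, the rewiring of units, is specific to the classical setting: the intuitionistic variant has canonical nets, see Acclavio et al. [3].

For the linear version of our logic, with $\multimap$ and $\oplus$, Bagnol [6] proves that proof equivalence is Logspace-complete. Hughes and van Glabbeek [13] give canonical nets, which consist of exponentially many small *slices*. Our theorem shows that with reusable hypotheses the problem jumps from logarithmic to exponential space, and that even nets made of slices are impossible.

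By name, $\beta\eta$-equality with sums is decidable, see Ghani [11], Altenkirch et al. [5], and Scherer [20]. That equality duplicates and erases calls, so it is coarser than $\simeq$. By value, normalization with sums is studied by Filinski [10] and by Abel and Sattler [1], for theories that do not reorder calls. Our completeness proof adapts their normalization by evaluation, combined with the use of a quotiented monad of trees, as in Ahman and Staton [4].

The equation displayed above is the *medial law* of universal algebra, see Ježek and Kepka [14]. Reading trees as partitions of a cube is familiar from Brin's groups [8]. On the reconfiguration side, we reuse the symmetric view of deterministic computation of Lewis and Papadimitriou [17], Wrochna's reconfiguration of words [21], and the forbidding paths of Bonsma and Cereceda [7]. The new part of the lower bound is the realization of such puzzles by interchange, and their encoding as exponentially smaller cut-free proofs.

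## 2 The Vanilla Calculus with Disjunction

This section extends the calculus of [2] with Gentzen's rules for disjunction and defines the three equivalences.

*Proof Terms.* Formulas, terms, and values are given by:

$$\begin{array}{rcl}
A,B,C &::=& X\mid A\Rightarrow B\mid A\vee B\\
t,s,u &::=& x\mid \lambda x.t\mid \mathsf{in}_i\,t\mid [s{\to}x]t\mid [y\rhd s\,|\,x]t\mid y?(x.t_0\mid x.t_1)\\
v &::=& x\mid \lambda x.t\mid \mathsf{in}_i\,v
\end{array}$$

Here $i\in\{0,1\}$. The last three term constructors are called *cut*, *subtraction*, and *case*, and they bind $x$. The typing rules are:

$$\frac{x{:}A\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda x.t:A\Rightarrow B}\qquad
\frac{\Gamma\vdash t:A_i}{\Gamma\vdash \mathsf{in}_i\,t:A_0\vee A_1}\qquad
\frac{\Gamma\vdash s:A\quad \Gamma,x{:}A\vdash t:C}{\Gamma\vdash[s{\to}x]t:C}$$

$$\frac{y{:}A\Rightarrow B\in\Gamma\quad \Gamma\vdash s:A\quad\Gamma,x{:}B\vdash t:C}{\Gamma\vdash[y\rhd s\,|\,x]t:C}\qquad
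\frac{y{:}A_0\vee A_1\in\Gamma\quad \Gamma,x{:}A_0\vdash t_0:C\quad \Gamma,x{:}A_1\vdash t_1:C}{\Gamma\vdash y?(x.t_0\mid x.t_1):C}$$

All terms are typed, and cuts implicitly carry their cut formula, so we identify terms and proofs. We write $\_$ for an unused bound variable and $|t|$ for the number of constructors of $t$.

*Rule Permutations.* A *frame* is a context of one of the following shapes:

$$F\ ::=\ \mathsf{in}_i\langle\cdot\rangle\ \mid\ [\langle\cdot\rangle{\to}x]t\ \mid\ [s{\to}x]\langle\cdot\rangle\ \mid\ [y\rhd\langle\cdot\rangle\,|\,x]t\ \mid\ [y\rhd s\,|\,x]\langle\cdot\rangle.$$

*Permutation equivalence* $\equiv$ is the congruence generated by the equations below. They apply when both sides prove the same sequent and no variable occurrence changes its binder.

$$\begin{array}{lrcl}
(\mathrm{P}1)& F\langle[s{\to}x]t\rangle&\equiv&[s{\to}x]F\langle t\rangle\\
(\mathrm{P}2)& F\langle[y\rhd s\,|\,x]t\rangle&\equiv&[y\rhd s\,|\,x]F\langle t\rangle\\
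(\mathrm{P}3)& F\langle y?(x.t_0\mid x.t_1)\rangle&\equiv&y?(x.F\langle t_0\rangle\mid x.F\langle t_1\rangle)\\
(\mathrm{P}4)& y?\big(x.z?(w.t_{00}\mid w.t_{01})\mid x.z?(w.t_{10}\mid w.t_{11})\big)&\equiv&
z?\big(w.y?(x.t_{00}\mid x.t_{10})\mid w.y?(x.t_{01}\mid x.t_{11})\big)
\end{array}$$

Without disjunction, this is the structural equivalence of [2]. In particular, left rules do not cross abstractions, and a subtraction crossing another one enters only one of its premises. Note that $\equiv$ preserves cut-freeness.

*Identity by Value.* The substitution $\{v{\to}y\}t$ replaces axioms on $y$ by $v$. If $v$ is a variable, it also renames $y$ in subtractions and cases. The two remaining clauses, where a prime denotes the recursive application of the substitution, are:

$$\{\lambda w.u{\to}y\}[y\rhd s\,|\,x]t:=[[s'{\to}w]u{\to}x]t',\qquad
\{\mathsf{in}_i v{\to}y\}\,y?(x.t_0\mid x.t_1):=[v{\to}x]t_i'.$$

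*Identity by value* $\approx$ is the least congruence containing $\equiv$ and:

$$\begin{array}{lrcll}
(\mathrm{cut})&[v{\to}x]t&\approx&\{v{\to}x\}t\\
(\mathrm{exp}{\Rightarrow})&y&\approx&\lambda x.[y\rhd x\,|\,z]z&\text{for }y:A\Rightarrow B\\
(\mathrm{exp}{\vee})&y&\approx&y?(x.\mathsf{in}_0x\mid x.\mathsf{in}_1x)&\text{for }y:A\vee B
\end{array}$$

*Splitting.* With disjunction, the left contexts of [2] may have several holes:

$$L::=\langle\cdot\rangle\mid[s{\to}x]L\mid[y\rhd s\,|\,x]L\mid y?(x.L\mid x.L).$$

**Lemma 2.1 (Splitting).**

1. *If neither of $F$ and $L$ binds a free variable of the other, then $F\langle L\langle t_1,\dots,t_k\rangle\rangle\equiv L\langle F\langle t_1\rangle,\dots,F\langle t_k\rangle\rangle$.*
2. *Every term is $\equiv$-equivalent to some $L\langle v_1,\dots,v_k\rangle$.*

*Proof.* Point 1 is by induction on $L$, using (P1)–(P3). Point 2 is by induction on the term. The only case that is not immediate is $\mathsf{in}_i\,t$, which follows from Point 1. ∎

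Thus $[L\langle v_1,\dots,v_k\rangle{\to}x]t\approx L\langle\{v_1{\to}x\}t,\dots,\{v_k{\to}x\}t\rangle$. For $k=1$, this is Accattoli's cut elimination at a distance. In particular, $[t{\to}x]x\approx t$.

*Models.* A *model* is a cartesian closed category with binary coproducts, an object interpreting $X$, and a strong monad $T$ that is *commutative* [16]. This means that the two ways of sequencing $TP\times TQ\to T(P\times Q)$ agree. Following Moggi [18], $\vee$ is interpreted by the coproduct and $A\Rightarrow B$ by $(TB)^A$. A proof of $\Gamma\vdash A$ denotes a map $\Gamma\to TA$:

$$\begin{array}{ll}
[\![x]\!]=\mathsf{ret}\,x & [\![[s{\to}x]t]\!]=x\leftarrow[\![s]\!];\ [\![t]\!]\\
{}[\![\lambda x.t]\!]=\mathsf{ret}(\lambda x.[\![t]\!]) & [\![[y\rhd s\,|\,x]t]\!]=w\leftarrow[\![s]\!];\ x\leftarrow y\,w;\ [\![t]\!]\\
{}[\![\mathsf{in}_i t]\!]=w\leftarrow[\![t]\!];\ \mathsf{ret}(\mathsf{in}_i w)\quad & [\![y?(x.t_0\mid x.t_1)]\!]=\mathsf{case}\ y\ \mathsf{of}\ \mathsf{in}_ix\mapsto[\![t_i]\!]
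\end{array}$$

We write $t\simeq t'$ if $[\![t]\!]=[\![t']\!]$ in every model.

**Lemma 2.2 (Soundness).** *If $t\approx t'$ then $t\simeq t'$.*

*Proof.* Equations (P1) and (P2) follow from associativity and commutativity of $T$. Equations (P3), (P4), and $(\mathrm{exp}{\vee})$ follow from the laws of coproducts, which distribute over products. Equation $(\mathrm{exp}{\Rightarrow})$ follows from the unit laws and $\eta$. For (cut), a value $v$ denotes $\mathsf{ret}$ applied to a map $|v|$. By induction on $t$, the term $\{v{\to}x\}t$ denotes $[\![t]\!]$ with $|v|$ substituted for $x$. The two special clauses of substitution are the $\beta$-laws for functions and coproducts. ∎

## 3 Trees as Cut-Free Proofs

Here we isolate the algebra hidden in the permutations, and we give its geometric reading.

*Trees and Interchange.* Fix a finite set $O=\{0,\dots,K\}$ of *operations*. *Trees* are given by $\tau::=\bullet\mid o(\tau_0,\tau_1)$ with $o\in O$. *Interchange* $\sim$ is the congruence generated by

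$$o(o'(\tau_{00},\tau_{01}),o'(\tau_{10},\tau_{11}))\ \sim\ o'(o(\tau_{00},\tau_{10}),o(\tau_{01},\tau_{11})).$$

A step is *mixed* if $o\ne o'$ and *pure* if $o=o'$. A *folded tree* may also contain unary nodes $o(\tau)$, which abbreviate $o(\tau,\tau)$. It can be exponentially smaller than its unfolding.

*The Encoding.* Let $\Gamma_0:=a{:}X,\ g{:}X\Rightarrow X,\ f{:}X\Rightarrow(X\vee X)$. We first generate one variable per operation. Set $a_0:=a$ and

$$L_K:=[g\rhd a_0\,|\,a_1]\cdots[g\rhd a_{K-1}\,|\,a_K]\langle\cdot\rangle.$$

A folded tree $\tau$ is encoded by the cut-free proof $L_K\langle\overline\tau\rangle$ of $\Gamma_0\vdash X$, where:

$$\begin{array}{rcl}
\overline{\bullet}&:=&a\\
\overline{o(\tau_0,\tau_1)}&:=&[f\rhd a_o\,|\,z]\,[g\rhd a\,|\,\_]\ z?(\_.\overline{\tau_0}\mid\_.\overline{\tau_1})\\
\overline{o(\tau)}&:=&[f\rhd a_o\,|\,z]\,[g\rhd z?(\_.a\mid\_.a)\,|\,\_]\ \overline\tau.
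\end{array}$$

The size of the encoding is linear in $K$ and in the size of the folded tree. The extra call to $g$ provides a place where the case can be stored without copying $\overline\tau$.

**Proposition 3.1 (The encoding is exact).** *Let $\tau,\tau'$ be folded trees with encodings $t,t'$. If their unfoldings are related by $\sim$, then $t\equiv t'$. If $t\simeq t'$, then their unfoldings are related by $\sim$.*

*Proof.* Two uses of (P3) give

$$[g\rhd z?(\_.a\mid\_.a)\,|\,\_]u\ \equiv\ z?(\_.[g\rhd a\,|\,\_]u\mid\_.[g\rhd a\,|\,\_]u)\ \equiv\ [g\rhd a\,|\,\_]\,z?(\_.u\mid\_.u).$$

So $\overline{o(\tau)}\equiv\overline{o(\tau,\tau)}$, and we may assume that the trees are unfolded.

Write $P_o^z$ for $[f\rhd a_o\,|\,z][g\rhd a\,|\,\_]$ and $u_{ij}$ for $\overline{\tau_{ij}}$, and omit unused binders. An interchange step, mixed or pure, is simulated as follows:

$$\begin{array}{rll}
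&P_o^z\ z?\big(P_{o'}^{w}\,w?(u_{00}\mid u_{01})\ \mid\ P_{o'}^{w}\,w?(u_{10}\mid u_{11})\big)\\
\equiv&P_o^zP_{o'}^{w}\ z?\big(w?(u_{00}\mid u_{01})\mid w?(u_{10}\mid u_{11})\big)&\text{by (P3)}\\
\equiv&P_{o'}^{w}P_o^z\ w?\big(z?(u_{00}\mid u_{10})\mid z?(u_{01}\mid u_{11})\big)&\text{by (P2), (P4)}\\
\equiv&P_{o'}^{w}\ w?\big(P_o^z\,z?(u_{00}\mid u_{10})\ \mid\ P_o^z\,z?(u_{01}\mid u_{11})\big)&\text{by (P3).}
\end{array}$$

For the second statement, let $TS$ be the set of trees with operations in $\mathbb N$ and leaves in the set $S$, modulo interchange. Grafting makes $T$ a monad on sets. It is commutative: an operation commutes with every tree, by induction on that tree, and then any two trees commute, by induction on the first one.

Interpret $X$ as $\mathbb N$. Evaluate the proofs at $a=0$, $g(n)=\mathsf{ret}(n+1)$, and $f(n)=n(\mathsf{in}_00,\mathsf{in}_10)$. Then $a_o$ takes the value $o$, and $t$ denotes the class of $\tau$ with every leaf labelled $0$. Hence $t\simeq t'$ implies $\tau\sim\tau'$. ∎

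*Boxes.* Think of each operation as reading the next bit of its own infinite stream. A *box* $\beta$ assigns a finite binary word $\beta(o)$, its *$o$-word*, to each $o\in O$. We identify it with the set of families of streams that extend these words.

Each node of a tree has a box, whose $o$-word lists the directions taken at $o$-nodes on the way from the root. The boxes of the leaves are the *pieces* of the tree. They form a partition $\mathsf{Part}(\tau)$ of the space of all families of streams.

**Lemma 3.2 (Geometry of interchange).**

1. *Mixed steps preserve $\mathsf{Part}$.*
2. *If $\mathsf{Part}(\tau)=\mathsf{Part}(\tau')$ then $\tau\sim\tau'$.*
3. *Consider a pure step on $o$ at a node with box $\beta$. Every piece that meets $\beta$ is contained in $\beta$, and its $o$-word extends $\beta(o)$ by at least two bits. The step exchanges the first two of these bits in every such piece, and it changes no other piece.*

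*Proof.* Points 1 and 3 are read off the interchange equation.

For Point 2, we first show that if every piece of $\tau$ has a non-empty $o$-word, then mixed steps bring $o$ to the root. Such a $\tau$ is not a leaf. If its root is not $o$, both subtrees satisfy the hypothesis. By induction we bring $o$ to their roots, and one more mixed step concludes.

Now proceed by induction on $\tau'$. If $\tau'=\bullet$, then $\tau$ has a single piece and is $\bullet$. If $\tau'=o(\tau_0',\tau_1')$, mixed steps turn $\tau$ into some $o(\tau_0,\tau_1)$. By Point 1, $\mathsf{Part}(\tau_i)=\mathsf{Part}(\tau_i')$, and the *i.h.* applies. ∎

## 4 Interchange as a Sliding Puzzle

We now define a class of puzzles and show that interchange plays them exactly.

*Boards.* Split $O$ into a set $U$ of *address bits* and a non-empty set $C$ of *colours*. A *region* is a subcube of $\{0,1\}^U$, and a *cell* is a point of $\{0,1\}^C$. Two cells are *adjacent* if they differ in exactly one colour. An *address tree* is a decision tree that reads every address bit exactly once on each branch. We identify its nodes with their regions.

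A *token* $e$ is a pair of a region $R_e$ and a proper subcube $K_e$ of $\{0,1\}^C$, its *track*. We write $C_e$ for the set of colours that are not constant on $K_e$.

**Definition 4.1 (Board).** A *board* is a set of tokens such that:

- (B1) if $e\ne e'$, $R_e\cap R_{e'}\neq\emptyset$, and $K_e\cap K_{e'}\ne\emptyset$, then $C_e\cap C_{e'}=\emptyset$;
- (B2) for any two adjacent cells, there is an address tree having among its nodes the regions of all the tokens whose tracks contain at least one of the two cells.

A *placement* $\pi$ assigns a cell $\pi(e)\in K_e$ to each token, so that distinct tokens with intersecting regions get distinct cells. A *move* takes one token to an adjacent cell, and it must produce a placement.

*Placements as Partitions.* The *piece of $e$ at the cell $\sigma$* is the following box.

- Its word for an address bit is the value fixed by $R_e$, or is empty if $R_e$ does not fix that bit.
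- Its word for a colour $c\in C_e$ is $01$ if $\sigma_c=0$, and $10$ if $\sigma_c=1$.
- Its word for a colour $c\notin C_e$ is the single bit $\sigma_c$.

Intuitively, a pure step on $c$ slides the token if $c\in C_e$. If $c\notin C_e$, the token obstructs the step, because its $c$-word is too short.

Note that the pieces of two tokens intersect exactly when their regions intersect and their cells are equal. A *unit box* has words of length 1 for address bits and of length 2 for colours. The piece of a token is a union of unit boxes, and it is not itself a unit box, because $C_e\ne C$.

For a placement $\pi$, let $\Pi(\pi)$ consist of the pieces of its tokens together with all the unit boxes disjoint from them. This is a partition. It determines $\pi$, since the piece of $e$ reveals $R_e$, $C_e$, and $\pi(e)$, hence also $K_e$. A *tree for $\pi$* is a tree $\tau$ with $\mathsf{Part}(\tau)=\Pi(\pi)$.

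**Lemma 4.2 (Placements have trees).** *Every placement $\pi$ on a board has a tree.*

*Proof.* Read the first bit of every colour, which selects a cell $\sigma$. By (B2), the regions of the tokens placed at $\sigma$ are nodes of one address tree, and they are pairwise disjoint. Follow this tree until reaching one of those regions or, failing that, a leaf.

In the latter case, read the second bit of every colour. At the region of a token $e$, read the second bit of every colour in $C_e$. One of the resulting branches is the piece of $e$, and we stop there. On the others, read all the remaining bits, down to unit boxes. ∎

**Proposition 4.3 (Interchange is reachability).** *Let $\tau,\tau'$ be trees for placements $\pi,\pi'$ on a board. Then $\tau\sim\tau'$ if and only if a sequence of moves leads from $\pi$ to $\pi'$.*

*Proof.* *From moves to interchange.* Suppose that one move takes $e$ from $\sigma$ to $\sigma'$ along the colour $c$. By Lemma 3.2.2, it suffices to find one tree for $\pi$ that rewrites to one tree for $\pi'$.

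Read the first bit of every colour except $c$. On the branches that do not lead to $\{\sigma,\sigma'\}$, read $c$ and continue as in Lemma 4.2. On the remaining branch, follow down to $R_e$ the address tree that (B2) gives for $\sigma,\sigma'$.

Since both $\pi$ and $\pi'$ are placements, every other token at $\sigma$ or $\sigma'$ has a region disjoint from $R_e$. That region therefore lies in one of the subtrees hanging off the path to $R_e$. At the root of each such subtree, read $c$ and continue as in Lemma 4.2, using the same address tree.

At $R_e$, read the second bits of the colours in $C_e\setminus\{c\}$. Exactly one branch contains the piece of $e$. Complete the others down to unit boxes. On this branch, read $c$ twice, and complete the three branches other than the piece of $e$ with the same tree $\varphi$, down to unit boxes. The subtree so obtained is one of

$$c(c(\varphi,\bullet),c(\varphi,\varphi))\qquad\text{and}\qquad c(c(\varphi,\varphi),c(\bullet,\varphi)).$$

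A pure step turns it into the other one, and the result is a tree for $\pi'$.

*From interchange to moves.* We show that one step from a tree for $\pi$ gives a tree for a placement reachable from $\pi$. This suffices, because the partition determines the placement.

Mixed steps do not change the partition. Consider a pure step at a node with box $\beta$. In $\Pi(\pi)$, address words have length at most 1 and colour words have length at most 2. By Lemma 3.2.3, the step is on a colour $c$, and $\beta(c)$ is empty.

Let $E$ be the set of tokens whose pieces meet $\beta$. By the same lemma, these pieces are contained in $\beta$, and $c\in C_e$ for all $e\in E$. The step maps unit boxes to unit boxes. For $e\in E$, it maps the piece of $e$ at $\pi(e)$ to the piece of $e$ at the adjacent cell along $c$. The latter piece is also contained in $\beta$.

It remains to check that flipping $c$ for the tokens in any subset of $E$ gives a placement, so that the flips can be done one at a time. Suppose instead that two tokens $e,e'$ with intersecting regions end up in the same cell. They were in different cells, so exactly one of them was flipped, say $e$. The common cell lies in $K_e\cap K_{e'}$. By (B1), $c\notin C_{e'}$, hence $e'\notin E$. But the piece of $e'$ meets the new piece of $e$, which is contained in $\beta$. Thus $e'\in E$, a contradiction. ∎

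## 5 Simulating Exponential Space

The reduction has three stages. We turn machines into rows of letters, then rows into placements, and finally we show that these placements have small folded trees.

*Rows.* A *row system* consists of a finite undirected graph $G$, whose vertices are called *letters*, a distinguished *blank* letter, and two symmetric *compatibility* relations on letters, of types 0 and 1.

The *positions* are $0,\dots,2^m-1$, with $m\geq2$. The pair $\{i,i+1\}$ is a *bond* of type $i\bmod 2$. A *row* assigns a letter to each position, so that the two letters on each bond are compatible for its type. A *step* replaces one letter by a neighbour in $G$, and it must produce a row. A row is *sparsely presented* by giving $m$ in unary and listing its non-blank positions with their letters.

**Lemma 5.1 (Rows simulate machines).** *There is a row system whose graph is a hypercube $\{0,1\}^r$ and for which reachability between sparsely presented rows is EXPSPACE-hard.*

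*Proof.* Fix a deterministic one-tape machine for an EXPSPACE-complete language. On an input of length $n$, it stays within the positions $1,\dots,2^m-2$, where $m$ is polynomial in $n$. It accepts by erasing the tape and halting at position 1 in a unique accepting state. We let the state remember the parity of the head position. Then each transition can name the type of the bond that it crosses instead of a direction.

We first allow an arbitrary graph $G$. The letters include the tape symbols, the *head letters* $(q,a)$, and an isolated end marker $\#$. For each transition, and each tape symbol on the target position, we have a rule $(x,y)\to(x',y')$ acting on a bond of some type $b$. Here $x,y'$ are head letters and $y,x'$ are tape symbols.

For each rule, add four fresh letters $\alpha,\alpha',\omega,\omega'$, and add to $G$ the paths $x-\alpha-\alpha'-x'$ and $y-\omega-\omega'-y'$. The rule is executed by the sequence

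$$(x,y),\ (\alpha,y),\ (\alpha,\omega),\ (\alpha',\omega),\ (\alpha',\omega'),\ (x',\omega'),\ (x',y').\tag{$*$}$$

For type $b$, each of these fresh letters is compatible only with the letters paired with it in $(*)$. There are no other incompatibilities.

A *configuration* is a row with $\#$ at both ends, one head letter, and tape symbols elsewhere. An *intermediate row* has one of the five inner pairs of $(*)$ on a bond of type $b$, in place of the head letter.

A tape symbol can only turn into a fresh letter $\omega$ or $\alpha'$. This requires a fresh letter of the same rule across the bond of that rule's type. Hence, in a configuration, only the head letter can change, and doing so starts an instance of $(*)$ from one of its two ends. In an intermediate row, only the two letters of the pair can change. Inspecting the five pairs shows that the only steps lead to the previous or the next pair of $(*)$.

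So two configurations are connected by steps exactly when they are connected by forward and backward transitions. By determinism, reaching the accepting configuration is preserved by transitions in both directions. Thus the initial row is connected to the accepting row if and only if the machine accepts.

To obtain a hypercube, take as new letters all the sets of old letters, adjacent when they differ by one element. Call a set *legal* if it is a singleton or an edge of $G$. Two sets are compatible if both are legal and every member of one is compatible with every member of the other. Every position lies on a bond, so only legal sets occur in rows.

Identify old letters with singletons. An old step from $\ell$ to $\ell'$ is simulated by $\{\ell\},\{\ell,\ell'\},\{\ell'\}$. Conversely, along a sequence of new steps, keep a chosen member of each set, and change it only when it is removed. The chosen members always form an old row, and each change is an old step. ∎

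*Addresses for Positions.* Fix the system of Lemma 5.1. Name the positions by $m$ *position bits* $d_0,\dots,d_{m-1}$, following the reflected Gray code [9]. Position 0 has all bits equal to 0. A bond of type 0 flips $d_0$. A bond of type 1 flips $d_{j+1}$, where $j<m-1$ is the least index with $d_j=1$. The *0-end* and the *1-end* of a bond are named after the value of the flipped bit.

We use two decision trees on position bits.

- $D_0$ reads $d_1,\dots,d_{m-1}$ and then $d_0$.
- $D_1$ reads $d_0,d_1,\dots$ until it finds the first 1, say $d_j$. If bits remain, it reads $d_{j+2},\dots,d_{m-1}$ and then $d_{j+1}$.

Every bond of type $b$ is a node of $D_b$, and the last bit read distinguishes its two ends.

*The Board of a Row System.* A *conflict* is a triple $(b,\ell,\ell')$ such that $\ell$ and $\ell'$ are incompatible for type $b$. Number the conflicts by distinct strings $\nu$ over a fixed set of *index bits*. The address bits are the position bits and the index bits.

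There are $r+3$ colours. A cell is written $(\ell,\kappa)$, with a letter $\ell\in\{0,1\}^r$ and a *layer* $\kappa\in\{0,1\}^3$. The tokens are the following.

- *Sites.* Each position $i$ has a token whose track is the layer $000$. Its region fixes the position to $i$ and leaves the index free.
- *Wires.* For each conflict $(b,\ell,\ell')$, with number $\nu$, fix a path of cells $\sigma_0,\dots,\sigma_k$ of the form
$$(\ell,000),\ (\ell,100),\ (\ell,110),\ \dots,\ (\ell',110),\ (\ell',111),\ (\ell',011),\ (\ell',001),\ (\ell',000).$$
Within the layer $110$, it flips once each bit on which $\ell$ and $\ell'$ differ. Each bond of type $b$ has a *wire* of tokens $e_1,\dots,e_k$, where $e_j$ has track $\{\sigma_{j-1},\sigma_j\}$. All their regions fix the index to $\nu$. The position is the 0-end for $e_1,e_2$, and it is the 1-end for $e_{k-1},e_k$. The regions of the other tokens, called *links*, cover both ends.

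**Lemma 5.2 (Boards simulate rows).** *These tokens form a board. In every placement, the cells of the sites spell a row, and every row arises in this way. Two placements are connected by moves if and only if their rows are connected by steps.*

*Proof.* Different sites have disjoint regions, and so do tokens of different wires. Thus two tokens have both intersecting regions and intersecting tracks in exactly three cases:

- they are consecutive tokens of a wire;
- they are $e_1$ and the site at the 0-end;
- they are $e_k$ and the site at the 1-end.

Note that $e_1$ and $e_k$ share a cell when $\ell=\ell'$, but their regions are disjoint. In each of the three cases the two tokens move along different colours, which gives (B1).

The tracks of links lie in layers with at least two 1s, and the tracks of sites lie in the layer $000$. So two adjacent cells cannot meet tracks of both kinds. If they meet no link track, use the address tree that follows $D_1$ and then reads the index. Otherwise, use the tree that reads the index and then follows $D_b$, where $b$ is the type of the indexed conflict, or 0 if the index is unused. This gives (B2).

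In a placement, if $e_j$ is at $\sigma_j$ and $j<k$, then $e_{j+1}$ is at $\sigma_{j+1}$. So the state of a wire is a number $h\in\{0,\dots,k\}$: the token $e_j$ is at $\sigma_{j-1}$ for $j\le h$, and at $\sigma_j$ for $j>h$. A move in the wire changes $h$ by one. The only remaining constraints are that $\ell$ at the 0-end forces $h=0$, and that $\ell'$ at the 1-end forces $h=k$.

It follows that an assignment of letters to the sites extends to a placement exactly when it is a row. It also follows that all the placements over one row are connected. Moreover, a move either preserves the row or performs a step on it.

Finally, consider a step between two rows. Every wire has a state allowed by both. Otherwise, one row would have $\ell$ at the 0-end and the other would have $\ell'$ at the 1-end. Since the rows differ at only one position, one of them would have both, which is impossible. We can therefore put all the wires in such states, and then move the site. ∎

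The *canonical placement* over a row puts a wire in state $k$ if its 1-end carries $\ell'$, and in state 0 otherwise. The board is exponentially large, but a canonical placement looks the same almost everywhere.

**Lemma 5.3 (Folding).** *From a sparsely presented row, one can compute in polynomial time a folded tree whose unfolding is a tree for its canonical placement.*

*Proof.* Use the construction of Lemma 4.2, reading the remaining bits in a fixed order. In layers with at most one 1, use the first address tree in the proof of Lemma 5.2. In the other layers, use the second one.

Call a position *exceptional* if it is an end of the row, is not blank, or is next to a position that is not blank. Let $n$ be the number of these positions. Call a node *exceptional* if its box is consistent with an exceptional position.

Consider a non-exceptional node that reads a position bit, other than the last position bit on its branch. We claim that its two subtrees are equal.

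- They read the remaining position bits in the same order. This is always true in $D_0$. In $D_1$, the node excludes position 0, so the first 1 has already been read.
- No token region is reached while two or more position bits are unread.
- Every position below the node is blank and has two blank neighbours. Hence the tokens at such a position, and their cells, depend only on which end of its bonds it is. In $D_1$, this is determined by $d_0$, which has already been read, and by the last position bit. In $D_0$, only the bond of type 0 matters, and its end is determined by the last position bit.

So nothing below the node depends on the bit that it reads, which proves the claim. Fold all such nodes.

A branch reads $m$ position bits and a constant number of other bits. Hence there are $O(nm)$ exceptional nodes. Below a non-exceptional node, each branch has only a constant number of binary nodes left, so the folded subtree has size $O(m)$. The total size is $O(nm^2)$.

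The folded tree is computed from the root, always taking direction 0 at a folded node. Each decision needs only the current box and the list of exceptional positions with their letters. ∎

**Theorem 5.4 (Hardness).** *Let $\mathcal R$ be a relation on the cut-free proofs of $\Gamma_0\vdash X$ such that $t\equiv t'$ implies $t\,\mathcal R\,t'$, and $t\,\mathcal R\,t'$ implies $t\simeq t'$. Then $\mathcal R$ is EXPSPACE-hard under polynomial-time many-one reductions.*

*Proof.* Given two sparsely presented rows of the same length, compute the folded trees of Lemma 5.3 and their encodings $t,t'$. By Lemma 5.2 and Proposition 4.3, the rows are connected exactly when the unfoldings are related by $\sim$. By Proposition 3.1 and the hypotheses on $\mathcal R$, this holds exactly when $t\,\mathcal R\,t'$. Lemma 5.1 concludes. ∎

*Robustness.* A cut-free proof of $\Gamma_0\vdash X$ can contain only axioms and left rules for $\Rightarrow$ and $\vee$. Thus the hardness of $\equiv$ is unaffected by adding other connectives, or by allowing more permutations with right rules.

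**Corollary 5.5 (No proof nets).** *Let $\mathcal N$ be a function on cut-free proofs such that $t\equiv t'$ implies $\mathcal N(t)=\mathcal N(t')$, and $\mathcal N(t)=\mathcal N(t')$ implies $t\simeq t'$. Then whether $\mathcal N(t)=\mathcal N(t')$ cannot be decided in polynomial space from $t$ and $t'$.*

*In particular, $\mathcal N(t)$ cannot be a set of slices of polynomial size whose membership problem is decidable in polynomial space from $t$.*

*Proof.* The first statement follows from Theorem 5.4 and the space hierarchy theorem. Two sets of slices as in the second statement could be compared in polynomial space, by enumerating all possible slices. ∎

**Corollary 5.6 (The word problem for interchange).** *On unfolded trees, $\sim$ is PSPACE-complete.*

*Proof.* Interchange preserves size, so the problem is in PSPACE by Savitch's theorem [19]. For hardness, start Lemma 5.1 from a PSPACE-complete language. Then $m$ is logarithmic in the length of the input, and the trees of Lemma 4.2 have polynomial size. ∎

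## 6 Completeness and Decidability

We return to arbitrary cut-free proofs and prove the matching upper bounds. Permutations alone are handled by a size invariant.

**Proposition 6.1 (Deciding permutations).** *On cut-free proofs, $\equiv$ is in EXPSPACE.*

*Proof.* Define:

$$\begin{array}{ll}
\mu(x)=2,&\mu(\lambda x.t)=\mu(\mathsf{in}_it)=2\mu(t),\\
\mu([y\rhd s\,|\,x]t)=2\mu(s)\mu(t),\qquad&\mu(y?(x.t_0\mid x.t_1))=2(\mu(t_0)+\mu(t_1)).
\end{array}$$

A cut-free frame multiplies $\mu$ by a factor that does not depend on what fills its hole. Hence (P2)–(P4) preserve $\mu$. By induction, using $\mu\ge2$, we have $|t|\le\mu(t)\le2^{|t|}$. So all the proofs in the class of $t$ have size at most $2^{|t|}$. Guess the permutations one at a time, and apply Savitch's theorem. ∎

For $\approx$, a chain of equations may pass through arbitrary cuts. We avoid them by expanding both proofs to long forms.

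*Patterns.* A formula is *plain* if it is not a disjunction, and a context is plain if all its formulas are. A plain formula has one *pattern*, a variable. The patterns of $A_0\vee A_1$ are the values $\mathsf{in}_i\,p$, where $p$ is a pattern of $A_i$. Each pattern $p$ contains one variable $x_p$, of plain type.

For $x:A$, we write $x?(p.t_p)$ for the nested cases that decompose $x$ into the patterns of $A$ and continue with $t_p$. If $A$ is plain, this is just $t_p$, with $x$ as $x_p$.

*Long Forms.* Over a plain context $\Gamma$, *long values* and *long terms* are:

$$V::=x\ \ (\text{of type }X)\ \mid\ \mathsf{in}_iV\ \mid\ \lambda x.x?(p.N_p)
\qquad\quad
N::=V\ \mid\ [y\rhd V\,|\,x]\,x?(p.N_p),$$

where $N_p$ is long over $\Gamma,x_p$. The last form is a *call*, shortened to $yV(p.N_p)$. Let $\asymp$ be the congruence on long forms generated by the *swaps*

$$yV\big(p.\,y'V'(q.N_{pq})\big)\ \asymp\ y'V'\big(q.\,yV(p.N_{pq})\big),$$

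where $y,V,y',V'$ are all over the outer context.

Swaps are contained in $\equiv$, by the computation in Proposition 3.1. One pulls the inner subtraction out of the cases by (P3), exchanges the subtractions by (P2), exchanges the nested cases by repeated uses of (P4), and pushes the other subtraction in by (P3).

**Lemma 6.2 (Expansion).** *Let $t$ be a closed cut-free proof, and let $n$ be its size including its type. In time $2^{\mathrm{poly}(n)}$, one can compute a long term $N\approx t$. Every long term $N'\asymp N$ has size $2^{\mathrm{poly}(n)}$.*

*Proof.* By induction on the type, $(\mathrm{exp}{\vee})$ and (P3) give $x\approx x?(p.p)$. By (cut) and Lemma 2.1, it follows that

$$u\ \approx\ [x{\to}x]u\ \approx\ [x?(p.p){\to}x]u\ \equiv\ x?(p.[p{\to}x]u).\tag{$\dagger$}$$

Expand patterns to long values by setting $\eta(x)=x$ at type $X$, $\eta(\mathsf{in}_ip)=\mathsf{in}_i\,\eta(p)$, and

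$$\eta(y)=\lambda x.x?\big(p.\ y\,\eta(p)\,(q.\eta(q))\big)$$

at implications. By induction on the type, $(\mathrm{exp}{\Rightarrow})$ and $(\dagger)$ give $\eta(p)\approx p$.

Let $\theta$ map the variables in the context of a cut-free term to patterns of their types, over a separate plain context. Write $N\gg(V\mapsto M_V)$ for the result of replacing each final value $V$ of $N$ by $M_V$. Define:

$$\begin{array}{rcl}
E(x,\theta)&=&\eta(\theta x)\\
E(\lambda x.t,\theta)&=&\lambda x.x?(p.E(t,\theta[x\mapsto p]))\\
E(\mathsf{in}_it,\theta)&=&E(t,\theta)\gg(V\mapsto\mathsf{in}_iV)\\
E([y\rhd s\,|\,x]t,\theta)&=&E(s,\theta)\gg\big(V\mapsto(\theta y)V(p.E(t,\theta[x\mapsto p]))\big)\\
E(y?(x.t_0\mid x.t_1),\theta)&=&E(t_i,\theta[x\mapsto p])\qquad\text{if }\theta y=\mathsf{in}_ip.
\end{array}$$

Let $\theta t$ be $t$ under the cuts $[\theta x{\to}x]$. We show $\theta t\approx E(t,\theta)$ by induction on $t$. Equation (cut), used in both directions, distributes these cuts over the constructors, and it resolves a case on $y$ to the branch selected by $\theta y$. Variables are then handled by $\eta(p)\approx p$, abstractions by $(\dagger)$, injections by Lemma 2.1.1, and subtractions by both $(\dagger)$ and Lemma 2.1.1. Take $N:=E(t,\emptyset)$.

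For the bounds, call *spine* a branch of a long term that follows calls into their continuations, without entering values. All formulas involved are subformulas of the type of $t$. The definitions give two facts about $N$.

- Every spine, including those in the bodies of abstractions, has at most $n$ calls. Indeed, each subtraction of $t$ contributes at most one call to a spine, and a spine in the body of some $\eta(y)$ has one call.
- Abstractions are nested at most $2n$ deep. At most $n$ levels come from $t$, and at most $n$ come from $\eta$.

Swaps preserve both facts. Seen as a tree of calls and abstractions, any $N'\asymp N$ thus has height $O(n^2)$ and branching at most $n+1$. Each node accounts for polynomially many symbols. This gives the size bound. The same bound applies to the intermediate results of $E$, which gives the time bound. ∎

The next lemma shows that models cannot identify long forms beyond swaps.

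**Lemma 6.3 (Separation of long forms).** *If $N\simeq N'$ are long terms, then $N\asymp N'$.*

*Proof.* Consider the category of plain contexts and type-preserving renamings. The functors from this category to sets form a cartesian closed category with coproducts. An element of $Q^P(\Gamma)$ is a natural family that maps a renaming $\Gamma\to\Delta$ and an element of $P(\Delta)$ to an element of $Q(\Delta)$.

*The monad.* Let $TP(\Gamma)$ be generated by

- the leaves $\mathsf{ret}\,a$, for $a\in P(\Gamma)$, and
- the calls $yV(p.\tau_p)$, where $y{:}A\Rightarrow B\in\Gamma$, $V$ is a long value of type $A$ over $\Gamma$ taken modulo $\asymp$, and $\tau_p\in TP(\Gamma,x_p)$ for each pattern $p$ of $B$,

and then quotiented by swaps of calls. The multiplication is grafting. The strength carries an element to the leaves along the inclusions of contexts. Both respect the quotient, since renaming or grafting onto an instance of a swap gives an instance of a swap. So $T$ is a strong monad.

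It is commutative by the same argument as in Proposition 3.1. A call over $\Gamma$ commutes with every tree over $\Gamma$, by induction on the tree, with one swap at each call. Then any two trees over $\Gamma$ commute, by induction on the first one.

*Reading back.* Interpret $X$ as the functor of variables of type $X$. By simultaneous induction on the type, define a map $\uparrow$ from patterns to semantic elements, and a map $\downarrow$ from semantic elements to long values modulo $\asymp$. We extend $\downarrow$ to trees by applying it at the leaves, which respects swaps. At $X$, both maps are the identity. At disjunctions, they commute with $\mathsf{in}_i$. At implications, leaving renamings implicit,

$$({\uparrow}y)(a)=y\,({\downarrow}a)\,(q.\,\mathsf{ret}\,{\uparrow}q),\qquad\qquad
{\downarrow}\phi=\lambda x.x?\big(p.\,{\downarrow}(\phi({\uparrow}p))\big).$$

The same induction shows that these maps are natural in the context.

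Let $\rho_\Gamma$ be the environment that sends each $x$ in $\Gamma$ to ${\uparrow}x$. By induction on long forms over $\Gamma$, we show that ${\downarrow}([\![N]\!]\rho_\Gamma)$ is the $\asymp$-class of $N$.

- For variables of type $X$ and for injections, this is immediate.
- For an abstraction, $\downarrow$ evaluates the body at ${\uparrow}p$. This selects $N_p$, in an environment that is $\rho_{\Gamma,x_p}$ by naturality. The *i.h.* concludes.
- For a call $yV(p.N_p)$, the value $V$ denotes some $\mathsf{ret}\,a$, and ${\downarrow}a$ is the class of $V$ by the *i.h.* By the definition of ${\uparrow}y$, the call denotes $yV(p.[\![N_p]\!]\rho_{\Gamma,x_p})$. The *i.h.* concludes.

Hence long terms with the same denotation in this model have the same $\asymp$-class. ∎

**Theorem 6.4 (Completeness).** *For cut-free proofs $t,t'$ of the same sequent, $t\approx t'$ if and only if $t\simeq t'$.*

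*Proof.* One direction is Lemma 2.2. For the other, note that

$$[\lambda x.t{\to}y][y\rhd x\,|\,z]z\ \approx\ [[x{\to}x]t{\to}z]z\ \approx\ t.$$

So $\lambda x.t\approx\lambda x.t'$ if and only if $t\approx t'$. Since $\simeq$ is a congruence, we may assume that the proofs are closed.

Let $N,N'$ be given by Lemma 6.2. If $t\simeq t'$, then $N\simeq N'$ by soundness, and $N\asymp N'$ by Lemma 6.3. Therefore $t\approx N\equiv N'\approx t'$. ∎

**Theorem 6.5 (Complexity of proof identity).** *On cut-free proofs, $\equiv$, $\approx$, and $\simeq$ are EXPSPACE-complete.*

*Proof.* Hardness is Theorem 5.4, and the upper bound for $\equiv$ is Proposition 6.1. For $\approx$ and $\simeq$, close the two proofs by abstractions and compute their long forms $N,N'$. By the proof of Theorem 6.4, the proofs are equivalent exactly when $N\asymp N'$. By Lemma 6.2, a sequence of swaps can be guessed one step at a time in exponential space. Savitch's theorem concludes. ∎

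## 7 Conclusions

The CbV reading of the sequent calculus extends to disjunction and comes with an exact notion of identity: on cut-free proofs, its equations are those of commutative monads. This identity is decidable. It requires exponential space, however, and so does plain equivalence under permutations.

All the proofs built in our reduction are $\beta\eta$-equal, by name, to the single axiom $a$. The whole complexity therefore lies in the calls that call-by-name erases and that the vanilla calculus keeps.

*Future Work.* Our upper bounds cover implication and disjunction. Falsity needs a separate treatment, because its left rule has no premises and can absorb other rules. Another question is the identity of proofs *by need*, in which unused calls can be erased and inserted. Our lower bound does not apply to it, since inserting a call cuts a token into smaller pieces that no longer obstruct the others.
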